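\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[A reflection principle for $1$-infinite type]{A reflection principle for hypersurfaces of $1$-infinite type with arbitrary real-analytic targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\bC^{n+1}$ be a real-analytic hypersurface whose Levi form vanishes to exactly first order along a connected complex hypersurface $E\subset M$. We prove that a smooth CR mapping from $M$ into any real-analytic set, in a space of any dimension, extends holomorphically near $E$ unless it admits holomorphic deformations at points arbitrarily close to $E$. In particular, it extends if the target contains no complex curves, or if the mapping has generically full rank and the target is a holomorphically nondegenerate hypersurface in $\bC^{n+1}$. Nothing is assumed about the restriction of the mapping to $E$. This strengthens theorems of Ebenfelt. The general principle characterizes first order vanishing: it fails on every hypersurface whose Levi form vanishes to higher order along $E$.

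The main step is a quasianalyticity theorem along $E$, which holds with a sharp exponent for every finite order of vanishing.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\bC^{n+1}$, $n\geq1$, be a real-analytic hypersurface. A smooth (that is, $C^\infty$) mapping $f\colon M\to\bC^N$ is \emph{CR} if it is annihilated by the $(0,1)$ vector fields tangent to $M$. For such a mapping, real-analyticity is the same as holomorphic extendability; see \cite{BER} for the background. We ask when the inclusion of $f(M)$ in a real-analytic set forces $f$ to be real-analytic.

Most of the literature deals with minimal $M$, where all CR functions extend to one side. For results in arbitrary codimension we refer to \cite{Fo}, \cite{CPS}, \cite{Da}, \cite{MMZ}, \cite{Mi}. We are concerned with the case where $M$ contains a connected complex hypersurface $E$ but is not Levi flat. In normal coordinates $Z=(z,w)\in\bC^n\times\bC$ at a point of $E$, we then have $E=\{w=0\}$, and $M$ is given by
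\begin{equation}\label{def-eq}
\im w=s^m\psi(z,\bar z,s),\qquad s=\re w,
\end{equation}
where $\psi(z,0,s)=\psi(0,\chi,s)=0$ and $\psi(z,\bar z,0)\not\equiv0$. The integer $m\geq1$ is an invariant \cite{Me}, equal to the order of vanishing of the Levi form along $E$. Following \cite{E2}, we say that $M$ is of \emph{$m$-infinite type} along $E$.

Ebenfelt \cite[Theorem 1.1]{E2} considered a smooth CR mapping $f$ from a hypersurface $M\subset\bC^2$ of $1$-infinite type into a real-analytic hypersurface $M'\subset\bC^2$. He proved that $f$ is real-analytic near $E$ if $f(M)\not\subset f(E)$ and $f|_E$ is not constant. Our first result covers mappings that collapse $E$ as well.

\begin{Thm}\label{Main-1}
Let $M\subset\bC^2$ be a real-analytic hypersurface of $1$-infinite type along $E$, and let $f$ be a smooth CR mapping of $M$ into a real-analytic hypersurface $M'\subset\bC^2$. Then $f$ extends holomorphically to a neighborhood of $E$, or else every point of $E$ has a neighborhood in $M$ which is mapped into a complex curve contained in $M'$.
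\end{Thm}

The exception cannot be avoided. The function equal to $e^{-1/w}$ for $s>0$ and to $0$ for $s\leq0$ is smooth and CR on $M$, and it may be composed with a parametrization of any complex curve in $M'$. Nor can $C^\infty$ be replaced by $C^k$; see \cite{EH} or \cite[Example 1.3]{E2}. The next example, whose second part is a variant of one in \cite{E1}, shows what can happen when $E$ is collapsed.

\begin{Ex}
Put $\vartheta=\frac12\arcsin|z|^2$ and $M'=\{\im w=|z|^2\}$. The mapping $(zw,w^2)$ sends the $1$-infinite type hypersurface $\im w=(\re w)\tan\vartheta$ into $M'$ and sends $E$ to a point. On the $2$-infinite type hypersurface $\im w=|w|^2\vartheta$, let $g$ be the flat CR function just described. Then $(zg,g^2)$ is a smooth CR mapping into $M'$ which is not real-analytic.
\end{Ex}

In higher dimensions, \cite[Theorem 1.4]{E2} assumes that $f(M)\not\subset f(E)$, that $f|_E$ is finite, and that the target is weakly essential at a point of $f(E)$. We replace these conditions by generic ones (see Remark \ref{compare}). Recall that $M'$ is \emph{holomorphically nondegenerate} if no nonzero germ of a holomorphic vector field is tangent to it.

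\begin{Thm}\label{Main-2}
Let $M\subset\bC^{n+1}$ be a real-analytic hypersurface of $1$-infinite type along $E$. Let $f$ be a smooth CR mapping of $M$ into a holomorphically nondegenerate real-analytic hypersurface $M'\subset\bC^{n+1}$. If $f$ has rank $2n+1$ at points arbitrarily close to some point of $E$, then $f$ extends holomorphically to a neighborhood of $E$.
\end{Thm}

Behind both theorems is a principle for arbitrary real-analytic equations. Suppose that the graph of $f$ lies in a real-analytic subset $\Sigma$ of an open set in $M\times\bC^N$. A mapping into $M'$ corresponds to $\Sigma=M\times M'$. The following notion is a version of the holomorphic deformations studied by Mir \cite{Mi}.

\begin{Def}\label{flex}
A point $q\in M$ is \emph{flexible} for $f$ (relative to $\Sigma$) if there are an integer $d\geq1$, a smooth CR germ $g\colon(M,q)\to(\bC^d,0)$, and a holomorphic germ $\Phi(Z,t)$ at $(q,0)\in\bC^{n+1}\times\bC^d$, such that $\partial\Phi/\partial t$ has rank $d$ and
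$$f(Z)=\Phi(Z,g(Z)),\qquad (Z,\Phi(Z,t))\in\Sigma$$
for all $Z\in M$ near $q$ and all small $t$.
\end{Def}

At a flexible point we may replace $g$ by any other CR germ without leaving $\Sigma$, so the equations impose no regularity on $g$. For $m=1$ this is the only obstruction.

\begin{Thm}\label{Main-3}
Let $M\subset\bC^{n+1}$ be a real-analytic hypersurface of $1$-infinite type along $E$. Let $f\colon M\to\bC^N$ be a smooth CR mapping whose graph lies in a real-analytic set $\Sigma$. Then $f$ extends holomorphically to a neighborhood of $E$, or else every point of $E$ is a limit of flexible points of $M\setminus E$. In particular, $f$ extends if the fibers of $\Sigma$ over $M\setminus E$ contain no complex curves.
\end{Thm}

\begin{Cor}\label{Cor-1}
Let $M$ be as in Theorem $\ref{Main-3}$, and let $f$ be a smooth CR mapping of $M$ into a real-analytic set $M'\subset\bC^N$. Let $\mathcal E$ be the union of the complex curves in $M'$. If $f^{-1}(\mathcal E)$ has empty interior, then $f$ extends holomorphically to a neighborhood of $E$. This holds for every $f$ if $M'$ is strictly pseudoconvex or, more generally, contains no complex curves.
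\end{Cor}

The condition $m=1$ is necessary in Theorem \ref{Main-3} for each individual hypersurface. For larger $m$, a unique continuation property remains.

\begin{Thm}\label{Main-4}
Let $M$ be given near $0$ by \eqref{def-eq}, with $m\geq2$.
\begin{enumerate}
\item[(a)] For each $C>0$ there is a nonzero germ at $0$ of a smooth CR function which is $O(\exp(-C|s|^{1-m}))$, and whose graph lies in a real-analytic set $\Sigma\subset M\times\bC$ all of whose fibers are real lines. This function is not real-analytic and has no flexible points.
\item[(b)] Let $f$ be a smooth CR mapping with graph in a real-analytic set and with no flexible points in $M\setminus E$. Let $F$ be holomorphic near $0$. If $f-F=O(\exp(-C|s|^{1-m}))$ for every $C>0$ on a fixed neighborhood of $0$ in $M$, then $f=F$ near $0$.
\end{enumerate}
\end{Thm}

Let us mention some related results for nonminimal sources. Equidimensional mappings which are assumed to extend to one side were treated in \cite{EH} and \cite{HMM}, and algebraic hypersurfaces in \cite{BHR}. Juhlin and Lamel \cite{JL} proved convergence theorems for formal equivalences when $m=1$. For $m\geq2$, Kossovskiy and Lamel \cite{KL} constructed smooth CR diffeomorphisms which are not real-analytic. Ebenfelt, Kossovskiy and Lamel \cite{EKL} showed that no such diffeomorphisms exist on hypersurfaces of Fuchsian type in $\bC^2$. Note that convergence of the Taylor series would not suffice for our purposes, since a priori $f$ could be flat along $E$.

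The proof runs as follows. At a point of $M\setminus E$ we construct, by reflecting twice, a system of equations for $f$ along chains of Segre varieties. The double reflection goes back to Forstneri\v c \cite{Fo}; see also \cite{MZ}. The main difficulty is that the Jacobian of this system might vanish to infinite order along $E$. To exclude this, we rescale $M$ in the manner of Pinchuk and use finiteness properties of subanalytic families. This produces a sequence of polydiscs tending to $E$ to which $f$ extends, and the size of the Jacobian drops by at most a fixed factor from one polydisc to the next. When $m=1$, the polydiscs approach $E$ geometrically, so the Jacobian is not flat. We then obtain a Briot--Bouquet system and conclude, as in \cite{E2}, with the Hanges--Treves theorem.

\section{Reflection systems and quasianalyticity for CR mappings}\label{MTR}

Let $M$ be given by \eqref{def-eq}, and put $M^\pm=M\cap\{\pm s>0\}$. As in \cite{E2}, we say that $M$ is of $m$-infinite \emph{type $2$} at $0$ if the matrix $(\psi_{z_i\bar z_k}(0))$ is nonzero. Points of type $2$ are dense in $E$ by \cite[Proposition 3.1]{E2}. In this section we assume that $0$ is such a point and, after a linear change of $z$, that $\psi_{z_1\bar z_1}(0)\neq0$.

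Let $f$ be a smooth CR mapping with graph in $\Sigma$ and $f(0)=0$. Taking a sum of squares, we define $\Sigma$ near the origin by one real equation $\sigma(Z,\bar Z,v,\bar v)=0$. We shall use the following hypothesis:
\begin{enumerate}
\item[(R)] Every neighborhood of $0$ contains a nonempty open subset of $M^+$ without flexible points.
\end{enumerate}
Thus (R) fails exactly when flexible points are dense in $M^+$ near $0$. Replacing $w$ by $-w$ interchanges $M^+$ and $M^-$.

Fix a small polydisc $W\subset\bC^N$ centered at $0$, and then a sufficiently small $a>0$. Put
$$B=\{z\in\bC^n\colon|z|<2a\},\qquad E_0=\{(z,0)\colon|z|\leq a\},$$
and replace $M$ by its part where $z\in B$ and $|s|<2a$. We may assume that $f(M)\Subset W$. Write the complexification of $M$ as
$$\mathcal M=\{(Z,\zeta)\colon w=Q(z,\chi,\tau)\},\qquad\zeta=(\chi,\tau).$$
Then $Q(z,0,\tau)=Q(0,\chi,\tau)=\tau$, and $Q/\tau$ is holomorphic and nonvanishing. As usual, $\bar F(\zeta)=\ov{F(\bar\zeta)}$.

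A \emph{chain} is a quadruple $c=(\zeta^0,Z^1,\zeta^2,Z^3)$ such that $(Z^1,\zeta^0)$, $(Z^1,\zeta^2)$ and $(Z^3,\zeta^2)$ lie in $\mathcal M$. We use $(\chi^0,Z^1,\chi^2,z^3)$ as coordinates on the space of chains. Let $\mathcal C$ be the set of chains with $\chi^0,z^1,\chi^2,z^3\in B$ and $|w^1|<3a$. For $q\in M$ put $c_q=(\bar q,q,\bar q,q)$.

We write $j^kF=(\partial^\alpha F)_{|\alpha|\leq k}$. Given an integer $l$ and a mapping $F$ holomorphic near $q$, we set, for $c$ near $c_q$,
$$Y_F(c)=\big(j^{2l}\bar F(\zeta^0),j^{2l}F(Z^1)\big),\qquad X_F(c)=\big(j^l\bar F(\zeta^2),F(Z^3)\big).$$
A function of $c$ and of finitely many jets is \emph{admissible} if it is a polynomial in the jet components of positive order whose coefficients are holomorphic in the remaining variables near $\ov{\mathcal C}\times\ov W\times\dots\times\ov W$.

\begin{Def}
Let $f$ be real-analytic on an open set $U\subset M^+$, with holomorphic extension $F$. A \emph{reflection system} for $f$ on $U$ is an admissible mapping $H(c;Y,X)$, with as many components as $X$, such that $H$ and $\Delta=\det(\partial H/\partial X)$ satisfy
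\begin{equation}\label{system}
H(c;Y_F(c),X_F(c))\equiv0,\qquad\Delta(c;Y_F(c),X_F(c))\not\equiv0
\end{equation}
as germs at $c_q$, for every $q\in U$.
\end{Def}

The identity $df=\sum(\partial_if)\,dZ_i|_M$ defines smooth CR mappings $\partial_if$, so $j^kf$ makes sense on all of $M$. A \emph{jet function} is a function on a neighborhood of $E_0$ in $M$ of the form
$$h(Z)=A\big(Z,\bar Z,j^kf(Z),\ov{j^kf(Z)}\big).$$
Here $A$ is a polynomial in the derivatives of positive order, with coefficients holomorphic near $\{(p,\bar p,f(p),\ov{f(p)})\colon p\in E_0\}$. Finally, for $s>0$ let
$$\lambda(s)=\log s\quad(m=1),\qquad\lambda(s)=-\frac{s^{1-m}}{m-1}\quad(m\geq2).$$
This function is concave, with $\lambda'(s)=s^{-m}$. Our main technical result is the following.

\begin{Thm}\label{thm-maintech}
Assume that $M$ is of $m$-infinite type $2$ at $0$ and that {\rm(R)} holds. Then there is a connected open set $U\subset M^+$, whose closure meets $E_0$, with the following properties.
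\begin{enumerate}
\item[(i)] The mapping $f$ is real-analytic on $U$ and has a reflection system there.
\item[(ii)] Let $h$ be a jet function such that $h=O(e^{C\lambda(s)})$ as $s\to0^+$, for every $C>0$, uniformly on a neighborhood of $E_0$. Then every neighborhood of $E_0$ contains a nonempty open subset of $U$ on which $h$ vanishes.
\end{enumerate}
\end{Thm}

For $m=1$, part (ii) applies to every jet function which is flat along $E$. This will give a one-sided version of Theorem \ref{Main-3}.

\begin{Thm}\label{one-side}
Assume that $M$ is of $1$-infinite type $2$ at $0$ and that {\rm(R)} holds. Then $f$ agrees on $M^+$, near $0$, with a mapping holomorphic in a full neighborhood of $0$.
\end{Thm}

\begin{Rem}
The two sides can behave differently. Let $m=1$, and let $f$ equal $(\sqrt{-w}\,e^{1/w},e^{1/w})$ on $M^-$ and $0$ elsewhere. Its graph lies in the set
$$|v_1|^2+s\sqrt{1+\psi^2}\,|v_2|^2=0,$$
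whose fibers over $M^+$ are points. Thus (R) holds, although $f$ is not real-analytic.
\end{Rem}

\section{Preliminaries}

We use the following standard facts about smooth CR functions on real-analytic hypersurfaces; see \cite{BER}.
\begin{enumerate}
\item[(C1)] On a connected hypersurface which is minimal at every point, a CR function vanishing on a nonempty open set vanishes identically.
\item[(C2)] (Lewy--Pinchuk reflection.) Suppose that the Levi form at $q$ is not zero, that $u$ and $g$ are smooth CR germs at $q$, and that $u=A(Z,\bar Z,\bar g)$ with $A$ holomorphic. Then $u$ is real-analytic at $q$.
\item[(C3)] (Hanges--Treves \cite{HT}.) A CR function which extends holomorphically near one point of a connected complex hypersurface $E\subset M$ does so near every point of $E$.
\end{enumerate}
For (C2), recall that $u$ and $g$ extend holomorphically in the transversal variable to the same half-disc, and $\bar g$ to the opposite one. Hence \cite[Proposition 1.7.5]{BER} applies.

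On \eqref{def-eq}, a smooth CR function $f$ has a Taylor series along $E$ of the form
$$\hat f=\sum_{k\geq0}f_k(z)w^k,\qquad f_k\in\mathcal O(B).$$
Indeed, $f_0=f|_E$ is holomorphic, $(f-f_0)/w$ is again smooth and CR, and we may iterate. The series of $\partial^\alpha f$ is $\partial^\alpha\hat f$.

\begin{Lem}\label{curves}
Let $\im w=\phi(z,\bar z,\re w)$, with $\phi\not\equiv0$, be a hypersurface in normal coordinates. Near $0$, any germ of a complex hypersurface contained in it is a germ of $\{w=0\}$. In particular, {\rm(C1)} applies to $M^+$ and to $M^-$.
\end{Lem}

\begin{proof}
Such a germ at $q$ is a germ of the Segre variety $\{w=Q(z,\bar q)\}$. By analytic continuation, this whole Segre variety lies in the hypersurface. It therefore passes through a point $(0,s)$ with $s$ real, and equals the Segre variety $\{w=s\}$ of that point. Thus $\phi(\cdot,\cdot,s)\equiv0$, which for small $s$ forces $s=0$.
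\end{proof}

We call a set or a mapping \emph{definable} if it is globally subanalytic. A \emph{definable family} consists of the fibers of one definable set or mapping. Polynomials, and restrictions of analytic functions to relatively compact semialgebraic subsets of their domains, are definable. We need three properties.
\begin{enumerate}
\item[(D1)] The members of a definable family have a bounded number of connected components. These components, and their closures, again lie in a definable family \cite{DM}.
\item[(D2)] The members of dimension at most $d$ of a definable family have uniformly bounded $d$-dimensional volume in each ball \cite{YC}.
\item[(D3)] If closed sets of dimension at most $d$ from one definable family converge, then the limit is definable and has dimension at most $d$ \cite{vdD}, \cite{LS}.
\end{enumerate}
Here convergence of closed sets means Hausdorff convergence after adding the point at infinity, so every sequence has a convergent subsequence. We also use Bishop's theorem \cite[\S15.5]{Ch}: a limit of complex-analytic sets of pure dimension $d$ with locally bounded volumes is empty or analytic of pure dimension $d$.

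The first lemma is a standard inequality of Bernstein type.

\begin{Lem}\label{Bernstein}
Consider a definable family of holomorphic functions on a polydisc $P\subset\bC^k$. Let $K\subset P$ be compact and let $I\subset P\cap\bR^k$ be nonempty and open. Then there is $C$ such that $\sup_K|h|\leq C\sup_I|h|$ for all $h$ in the family.
\end{Lem}

\begin{proof}
Taking $I$ to be a product and treating one variable at a time, we reduce to the case where $P$ is the unit disc and $I$ is a segment. By (D1), the nonconstant members $h=\sum h_it^i$ are at most $p$-valent for a fixed $p$. Put $\mu=\max_{i\leq p}|h_i|$. Cartwright's theorem \cite[Chapter 2]{Ha} gives $|h(t)|\leq C_p\,\mu\,(1-|t|)^{-2p}$. The functions $h/\mu$ thus form a normal family, and none of its limits vanishes identically on $I$. Hence $\mu\leq C\sup_I|h|$.
\end{proof}

The next lemma continues solutions of definable equations which are close to a rational mapping. It requires no lower bound on the Jacobians.

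\begin{Lem}\label{continuation}
Let $\Omega'\subset\bC^k$ be open and definable. Let $G_j(Z,y)$ be holomorphic mappings into $\bC^k$ from one definable family, whose domains contain any given compact subset of $\bC^{n+1}\times\Omega'$ for large $j$. Let $D\subset\bC^{n+1}$ be the complement of a complex hyperplane, let $u\colon D\to\Omega'$ be rational and holomorphic, and let $O\subset D$ be a ball. Suppose that holomorphic mappings $u_j$ on $O$ converge locally uniformly to $u$ and satisfy
$$G_j(Z,u_j(Z))\equiv0,\qquad\det\partial_yG_j(Z,u_j(Z))\not\equiv0.$$
Then, after passing to a subsequence, there is a closed definable set $S\supset\bC^{n+1}\setminus D$, with $S\cap D$ a proper analytic subset of $D$, such that the following holds for every domain $D'\Subset\bC^{n+1}\setminus S$.

For large $j$, the germs of $u_j$ at points of $O\cap D'$ continue along all paths in $D'$, and all the resulting branches converge uniformly to $u$. The mappings $u_j$ on $O$, and also their branches on any fixed ball in $D'$, lie in a definable family.
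\end{Lem}

\begin{proof}
Let $A_j^\circ=\{G_j=0,\ \det\partial_yG_j\neq0\}$, and let $A_j$ be its closure in the domain of $G_j$. Then $A_j$ is analytic of pure dimension $n+1$ and contains the graph of $u_j$. The set $B_j=A_j\setminus A_j^\circ$ is empty or analytic of pure dimension $n$. By (D2), (D3) and Bishop's theorem, we may assume that $A_j\to A_\infty$ and $B_j\to B_\infty$ in $D\times\Omega'$. The limits are definable analytic sets, $A_\infty$ has pure dimension $n+1$, and $\dim B_\infty\leq n$.

The graph $\Gamma$ of $u$ is a connected closed submanifold of $D\times\Omega'$, and its part over $O$ lies in $A_\infty$. Hence $\Gamma$ is an irreducible component of $A_\infty$. Let $A'$ be the union of the other components, that is, the closure of $A_\infty\setminus\Gamma$. Put
$$S=(\bC^{n+1}\setminus D)\cup\{Z\in D\colon(Z,u(Z))\in A'\cup B_\infty\}.$$
This set is closed and definable, and $S\cap D$ is a proper analytic subset of $D$.

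For small $\eta>0$, the compact tube $\{Z\in\ov{D'},\ |y-u(Z)|\leq\eta\}$ misses $A'\cup B_\infty$. For large $j$ it therefore misses $B_j$, and $|y-u(Z)|$ tends to $0$ uniformly on its intersection with $A_j$. The part of this intersection over $D'$ projects properly and locally biholomorphically to $D'$. It is thus a finite covering, and lifting paths gives the continuation and the convergence.

Finally, the graph of a branch over a ball is a connected component of the part of $A_j^\circ$ over that ball. The graph of $u_j$ is the closure of a component of the part of $A_j^\circ$ over $O$, because a proper analytic subset does not disconnect $O$. The last assertion now follows from (D1).
\end{proof}

\section{Proof of Theorem \ref{thm-maintech}}

We keep the notation of Section \ref{MTR}. Since $a$ is small, the Levi form of $M$ is nonzero at every point of $M^+$. The first lemma is essentially known; compare \cite{CPS}, \cite{Da}, \cite{Mi}. We prove it in the form that we need.

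\begin{Lem}\label{generic}
Every nonempty open subset of $M^+$ without flexible points contains a point at which $f$ is real-analytic.
\end{Lem}

\begin{proof}
Let $\mathcal A_q$ be the ring of germs at $(q,f(q))\in M\times\bC^N$ of the form $A(Z,\bar Z,\ov{g(Z)},v)$, where $A$ is holomorphic and $g$ is any smooth CR mapping. This ring is stable under $\partial_v$ and under real-analytic CR vector fields on $M$. Let $k(q)$ be the dimension of the span of the $v$-differentials at $(q,f(q))$ of those elements which vanish on the graph of $f$. The function $k$ is bounded and lower semicontinuous. We may therefore choose $q$ in the given open set so that $k$ is constant near $q$.

By the implicit function theorem, we can split the coordinates as $v=(t,v'')\in\bC^{N-k}\times\bC^k$, and correspondingly $f=(f',f'')$, so that $f=\Phi(Z,f')$. Here $\Phi(Z,t)=(t,\Phi''(Z,t))$ has components in $\mathcal A_q$. We claim:
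\begin{equation}\label{maximal}
\text{if $A(Z,t)\in\mathcal A_q$ vanishes for $t=f'(Z)$, then $A\equiv0$.}
\end{equation}
Indeed, since $k$ is constant, $\partial_tA$ also vanishes for $t=f'(Z)$. By induction, so do all higher $t$-derivatives.

Apply the CR vector fields to $f=\Phi(Z,f')$. By \eqref{maximal}, $\Phi$ is CR on $M\times\bC^{N-k}$. By (C2), it extends holomorphically in $(Z,t)$. If $k=N$, we are done.

Suppose that $k<N$. By \eqref{maximal}, $\sigma(Z,\bar Z,\Phi(Z,t),\ov{f(Z)})\equiv0$. Conjugating, we get $\sigma(Z,\bar Z,f(Z),\ov{\Phi(Z,t)})\equiv0$. A second application of \eqref{maximal}, with $t$ fixed, gives $\sigma(Z,\bar Z,\Phi(Z,t'),\ov{\Phi(Z,t)})\equiv0$. Taking $t'=t$ shows that $q$ is flexible, a contradiction.
\end{proof}

\begin{Pro}\label{reflection}
Suppose that $f$ is real-analytic at $q\in M^+$ and has no flexible points near $q$. Let $U$ be the component containing $q$ of the set of points of $M^+$ at which $f$ is real-analytic. Then $f$ has a reflection system on $U$.
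\end{Pro}

\begin{proof}
Consider triples $(Z',\zeta,Z)$ with $(Z',\zeta),(Z,\zeta)\in\mathcal M$, and use $\theta=(z',\chi,Z)$ as coordinates. Admissible functions of triples are defined as for chains, over a fixed polydisc large enough to contain the triples arising from $\ov{\mathcal C}$. Let $F$ be the extension of $f$ near $q$, and let $\mathcal R$ be the ring of functions
$$(\theta,v)\mapsto A\big(\theta;j^kF(Z'),j^k\bar F(\zeta),v\big),\qquad A\text{ admissible},\ k\geq0.$$
Here $\theta$ ranges over a small polydisc about the triple $(q,\bar q,q)$, and $v\in W$. This ring is stable under all partial derivatives. The ideal $\mathcal I$ of elements which vanish for $v=F(Z)$ is stable under $\partial_{z'}$ and $\partial_\chi$. Let $p$ be the generic rank of the $v$-differentials of the elements of $\mathcal I$ along $v=F(Z)$. We claim that $p=N$.

Suppose that $p<N$. After reordering $v$, choose $A_1,\dots,A_p\in\mathcal I$ whose Jacobian in $v_1,\dots,v_p$ does not vanish identically for $v=F(Z)$. The formula
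$$\mathcal LA=\det\frac{\partial(A_1,\dots,A_p,A)}{\partial(v_1,\dots,v_{p+1})}$$
defines a vector field in $v$ with coefficients in $\mathcal R$. It does not vanish identically for $v=F(Z)$, and $\mathcal L\mathcal I\subset\mathcal I$ by the definition of $p$. Fix a generic value of $(z',\chi)$ close to $(z_q,\bar z_q)$, and let $t\mapsto\Phi(Z,t)$ be the integral curve of $\mathcal L$ with $\Phi(Z,0)=F(Z)$. Then $\partial_t\Phi(Z,0)\not\equiv0$. Every $A\in\mathcal I$ vanishes along this curve for the chosen $(z',\chi)$. The same is true of the derivatives of $A$ in $(z',\chi)$, and so
\begin{equation}\label{all}
A(z',\chi,Z,\Phi(Z,t))=0\qquad\text{for all $(z',\chi)$ and all $A\in\mathcal I$.}
\end{equation}
Apply this to $\sigma(Z,\zeta,v,\bar F(\zeta))\in\mathcal I$ and conjugate. We obtain
\begin{equation}\label{first}
\sigma(Z',\zeta,F(Z'),\bar\Phi(\zeta,t'))=0,\qquad(Z',\zeta)\in\mathcal M.
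\end{equation}

Next consider the following power series in $\eta\in\bC^N$, with coefficients in $\mathcal R$:
$$\sigma_\alpha(\eta)=\partial_{z'}^\alpha\big[\sigma(Z',\zeta,F(Z'),\bar F(\zeta)+\eta)\big],\qquad\tilde\sigma(v;\eta)=\sigma(Z,\zeta,v,\bar F(\zeta)+\eta).$$
Truncate them at degree $\nu$, and let $d$ be the generic dimension of the span of the truncated $\sigma_\alpha$. The series $\tilde\sigma(F(Z);\eta)$ is the value of $\sigma_0$ at $z'=z$. By Taylor's formula in $z'$, its truncation lies in that span. Hence all minors of size $d+1$ formed from $\tilde\sigma$ and $d$ of the $\sigma_\alpha$ belong to $\mathcal I$. By \eqref{all}, the truncation of $\tilde\sigma(\Phi(Z,t);\eta)$ also lies in the span, for generic $\theta$.

By \eqref{first}, every $\sigma_\alpha$ vanishes at $\eta=\bar\Phi(\zeta,t')-\bar F(\zeta)$. Therefore $\sigma(Z,\zeta,\Phi(Z,t),\bar\Phi(\zeta,t'))$ vanishes to order greater than $\nu$ at $t'=0$. This holds for generic $\theta$, and hence for all $\theta$. Since $\nu$ is arbitrary, the function vanishes identically. Consequently, every $Z\in M$ near $q$ with $\partial_t\Phi(Z,0)\neq0$ is flexible. This contradiction proves the claim.

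We thus have $N$ admissible equations
\begin{equation}\label{triple}
A_i\big(\theta;j^lF(Z'),j^l\bar F(\zeta),F(Z)\big)=0,\qquad1\leq i\leq N,
\end{equation}
whose Jacobian $J$ in the last argument does not vanish identically along $F$. Differentiate them up to $l$ times in $Z$. This gives a square system for $j^lF(Z)$, involving jets of order at most $2l$ at $Z'$ and $\zeta$. The system is block triangular, and its Jacobian is a power of $J$.

Let $H$ consist of the conjugate of this system, applied to $(\zeta^0,Z^1,\zeta^2)$, and of \eqref{triple}, applied to $(Z^1,\zeta^2,Z^3)$. The matrix $\partial H/\partial X$ is block triangular, and both projections from chains to triples are submersions. So \eqref{system} holds at $c_q$. Since $U$ is connected, the identity theorem gives \eqref{system} at every point of $U$.
\end{proof}

We now introduce the rescalings. For $q=(z_q,w_q)\in M$, with $s_q=\re w_q$, put
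$$\mu_q=\partial_s(s^m\psi)(q),\qquad b_q=-\frac{2\psi_z(q)}{i+\mu_q}.$$
Since $\psi_z(0,0,s)=0$, there is $\kappa>0$ with $|b_q|\leq\kappa|z_q|$. For $q\in M^+$ and $r>0$, define
$$T_{q,r}(z,w)=\big(z_q+rz,\ w_q+s_q^m(r\,b_q\cdot z+r^2w)\big),\qquad\delta_K(z,w)=(Kz,K^2w).$$
Then $T_{q,Kr}=T_{q,r}\circ\delta_K$. With $\rho=\im w-s^m\psi$, the function $s_q^{-m}\rho(z_q+z,w_q+s_q^mu)$ equals
$$\im u+\psi(q)-(1+s_q^{m-1}\re u)^m\,\psi(z_q+z,\bar z_q+\bar z,s_q+s_q^m\re u).$$
This is analytic in $(q,z,u)$, also at $s_q=0$. Its linear part is $\im u-\mu_q\re u-2\re(\psi_z(q)\cdot z)$, which vanishes for $u=b_q\cdot z$. Hence the complexification of $\rho_{q,r}=s_q^{-m}r^{-2}\rho\circ T_{q,r}$ satisfies
\begin{equation}\label{model}
\rho_{q,r}(Z,\zeta)=\rho_q(Z,\zeta)+O(r),\qquad\rho_q=\alpha_qw+\bar\alpha_q\tau-P_q(z,\chi),
\end{equation}
uniformly in $q$ and locally uniformly in $(Z,\zeta)$. Here $\alpha_q=-(i+\mu_q)/2$, and $P_q(z,\bar z)$ is a real homogeneous quadratic polynomial. It depends continuously on $q\in M$, and $P_0=\sum\psi_{z_i\bar z_k}(0)z_i\chi_k$. Let $e_1=(1,0,\dots,0)$. Since $a$ is small, the linear form $\ell_q(z)=\partial_{\chi_1}P_q(z,0)$ has $|\ell_q(e_1)|$ bounded below.

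The hypersurface $T_{q,r}^{-1}(M)$ is a graph over $\xi=(\re z,\im z,\re w)$. We denote its point over $\xi$ by $x_{q,r}(\xi)$, and we extend $x_{q,r}$ holomorphically to complex $\xi$.

On the model quadric $\rho_q=0$ we need a family of chains parametrized by the endpoint. Fix $c_1>0$ such that all chains of the models with coordinates of norm at most $2c_1$ have their points in $\frac14\Pi$, where $\Pi$ is the unit polydisc. For a small $c_2>0$, the point
$$Z_q^1=\big(c_2e_1,P_q(c_2e_1,0)/\alpha_q\big)$$
has norm less than $c_1$, and $(0,Z_q^1,0,0)$ is a chain. For $Z$ in $D_q=\{\ell_q(z-c_2e_1)\neq0\}$, the equations
\begin{equation}\label{section}
\rho_q(Z_q^1,\zeta)=\rho_q(Z,\zeta)=0,\qquad\chi_2=\dots=\chi_n=0
\end{equation}
have a unique solution $\zeta=\zeta_q(Z)$, and their Jacobian in $\zeta$ is nonzero there. The solution is rational:
$$\chi_1=\frac{\alpha_qw-P_q(z,0)}{\ell_q(z-c_2e_1)},\qquad\tau=\frac{P_q(z,\chi)-\alpha_qw}{\bar\alpha_q}.$$
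Fix a ball $O$ about $0$, with closure in every $D_q$, on which $|Z|<c_1$ and $|\zeta_q(Z)|<c_1$. Fix $c_3>0$ such that $x_{q,r}$ maps the complex polydisc $\{|\xi_i|<2c_3\}$ into $O$ for all small $r$. Put $I=[-c_3,c_3]^{2n+1}$. All these choices can be made independently of $q$. For a jet function $h$, set
$$\|h\|_{q,r}=\max_I|h\circ T_{q,r}\circ x_{q,r}|.$$

Progress toward $E$ will be measured by
$$V(q)=\lambda(s_q)+\kappa|z_q|^2.$$
The set $\mathcal K=\{q\in M^+\colon|z_q|\leq a,\ V(q)\leq\lambda(a)\}$ is relatively compact in $M$ and contains all points of $M^+$ near $0$. By (R) and Lemma \ref{generic}, Proposition \ref{reflection} applies at some $q_0\in\mathcal K$. We fix the resulting $U$ and $H$. Thus part (i) of Theorem \ref{thm-maintech} holds.

Call a pair $(q,r)$ \emph{good} if $q\in U\cap\mathcal K$ and the germ of $f$ at $q$ extends to a holomorphic mapping $F$ on $T_{q,r}(\Pi)$ with $|F-f(q)|\leq1$. A good pair remains good when $r$ is decreased.

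\begin{Pro}\label{step}
Let $h$ be a jet function. For all sufficiently small $\eps>0$, the following holds. If $(q,r)$ is good and $r\leq\eps$, then there is $q'$ such that
\begin{enumerate}
\item[(a)] $(q',2r)$ is good;
\item[(b)] $V(q')\leq V(q)-r^2$;
\item[(c)] if $s_q\leq\eps$, then $\|h\|_{q',r}\geq\eps\|h\|_{q,r}$.
\end{enumerate}
\end{Pro}

\begin{proof}
Suppose that the statement fails for $\eps_j\to0$ and good pairs $(q_j,r_j)$. Passing to a subsequence, we may assume that $q_j\to q_\infty\in\ov{\mathcal K}$, and that $z_{q_j}/|z_{q_j}|$ tends to a unit vector $e$; the quotient is read as $e_1$ if $z_{q_j}=0$. Write $T_j$, $\rho_j$, $x_j$ for the objects attached to $(q_j,r_j)$, and put $M_j=T_j^{-1}(M)$. By \eqref{model}, $M_j$ converges to the quadric $M_\infty$ defined by $\rho_{q_\infty}$, and $x_j$ converges to its parametrization $x_\infty$.

Let $F_j$ be the extension of $f\circ T_j$ to $\Pi$. By (C1), it agrees with $f\circ T_j$ on $x_j(I)$, where it tends to $f(q_\infty)$ by continuity of $f$. The $F_j$ are uniformly bounded, and $x_\infty(I)$ is a set of uniqueness for holomorphic functions. By Montel's theorem,
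\begin{equation}\label{constant}
F_j\to f(q_\infty)\quad\text{locally uniformly on }\Pi.
\end{equation}

\emph{Step 1: continuation of $F_j$.} For large $j$, the chains of $M_j$ with coordinates of norm less than $2c_1$ have their points in $\frac12\Pi$, and $F_j(\frac12\Pi)\subset W$. The mappings $T_j$ and $\bar T_j$ carry these chains onto a connected open subset of $\mathcal C$ containing $c_{q_j}$. So \eqref{system} holds on that set. We can therefore choose chains
$$(\zeta_j^0,Z_j^1,\zeta_j^2,Z_j^3)\to(0,Z_{q_\infty}^1,0,0)$$
of $M_j$ at which $\Delta\neq0$. The equations
\begin{equation}\label{section-j}
\rho_j(Z_j^1,\zeta)=\rho_j(Z,\zeta)=0,\qquad\chi_i=(\chi_j^2)_i\quad(2\leq i\leq n)
\end{equation}
converge to \eqref{section}. Hence they have holomorphic solutions $\zeta_j(Z)$ on $O$, with $\zeta_j\to\zeta_{q_\infty}$ and $\zeta_j(Z_j^3)=\zeta_j^2$. Put
$$u_j(Z)=\big(\zeta_j(Z),\ j^l\bar F_j(\zeta_j(Z)),\ F_j(Z)\big).$$
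By \eqref{constant}, $u_j$ converges to a rational mapping $u$ holomorphic on $D_{q_\infty}$. Its first block is $\zeta_{q_\infty}$ and its other blocks are constant.

Let $G_j=0$ be the square system in the unknown $y=(\zeta,X)$ formed by \eqref{section-j} and by $H=0$, written in the rescaled coordinates for the chain $(\zeta_j^0,Z_j^1,\zeta,Z)$. The argument $Y$ of $H$ is a constant here, since $\zeta_j^0$ and $Z_j^1$ are fixed. Thus $G_j$ is built from the fixed definable mappings $\rho$ and $H$ by affine substitutions and multiplication by constants. Hence the $G_j$ lie in one definable family.

Let $\Omega'$ be the set of all $(\zeta,X)$ such that the components of $X$ of order zero lie in $W$. Since $T_j\to q_\infty$ on compact sets, the domains of the $G_j$ eventually contain each compact subset of $\bC^{n+1}\times\Omega'$. We have $G_j(Z,u_j(Z))\equiv0$, and the block triangular matrix $\partial_yG_j$ is invertible at $(Z_j^3,u_j(Z_j^3))$. So Lemma \ref{continuation} applies. Let $S$ be the set it provides.

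\emph{Step 2: the choice of $q'$.} The set $S$ has real dimension at most $2n$. By (D3), the sets $\delta_K^{-1}(S)$ converge, along some sequence $K\to\infty$, to a set $S^*$ of dimension at most $2n$. Since $\dim M_\infty=2n+1$, there is a point $x^*=(z,w)\in M_\infty\setminus S^*$ with
\begin{equation}\label{direction}
\re(\bar e\cdot z)<-\tfrac34|z|,\qquad\re w+\kappa|z|^2<-1.
\end{equation}
For $x\in M_\infty$, let $\{w=\beta_x\cdot z\}$ be the complex tangent space of $M_\infty$ at $x$, and put $\Lambda_x(z,w)=x+(z,\beta_x\cdot z+w)$. The quadric $M_\infty$ is invariant under $\delta_K$, so
$$\Lambda_{\delta_Kx^*}(\delta_3\ov\Pi)=\delta_K\big(\Lambda_{x^*}(\delta_{3/K}\ov\Pi)\big).$$
For a large $K$ in our sequence, this set misses $S$. Fix such a $K\geq1$, and write $x=\delta_Kx^*=x_\infty(\xi^1)$. The point $x$ also satisfies \eqref{direction}. In the rest of this step, $(z,w)$ denotes its coordinates.

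Put $q_j'=T_j(x_j(\xi^1))$. For large $j$ this point lies in $M^+$, and $\re(\bar z_{q_j}\cdot z)\leq-\frac12|z_{q_j}||z|$. Therefore
$$|z_{q_j'}|^2\leq|z_{q_j}|^2-r_j|z_{q_j}||z|+r_j^2|z|^2\leq\max\big(|z_{q_j}|^2,r_j^2|z|^2\big)\leq a^2.$$
By concavity of $\lambda$,
$$\lambda(s_{q_j'})-\lambda(s_{q_j})\leq r_j\re(b_{q_j}\cdot z)+r_j^2\re w\leq\kappa r_j|z_{q_j}||z|+r_j^2\re w.$$
Combining these estimates, we get
$$V(q_j')-V(q_j)\leq r_j^2(\re w+\kappa|z|^2)\leq-r_j^2.$$
So (b) holds and $q_j'\in\mathcal K$.

\emph{Step 3: proof of {\rm(a)}.} The set $S$ is a countable union of complex manifolds of dimension at most $n$. The quadric $M_\infty$ contains no complex hypersurface, because its Levi form is nonzero. Hence the closed definable set $S\cap M_\infty$ has codimension at least two in $M_\infty$, and $M_\infty\setminus S$ is connected. Choose a path $\gamma$ in $\bR^{2n+1}$, from an interior point of $I$ to $\xi^1$, such that $x_\infty\circ\gamma$ misses $S$. Choose a domain $D'\Subset\bC^{n+1}\setminus S$ containing $x_\infty\circ\gamma$ and the convex set $\Lambda_x(\delta_3\ov\Pi)$.

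By Lemma \ref{continuation}, for large $j$ the mapping $F_j$ continues along $x_j\circ\gamma$ and then to all of $\Lambda_x(\delta_3\Pi)$. The continuation tends uniformly to $f(q_\infty)$. By (C1), it agrees with $f\circ T_j$ on $M_j$ near each point of the path. Thus $T_j\circ x_j\circ\gamma$ lies in $U$, and in particular $q_j'\in U$.

The affine mapping $T_j^{-1}\circ T_{q_j',r_j}$ acts on $z$ by a translation. It sends $0$ to $x_j(\xi^1)$, and sends $\{w=0\}$ to the complex tangent plane of $M_j$ at that point. Its coefficient of $w$ is $(s_{q_j'}/s_{q_j})^m$, which tends to $1$. Hence it converges to $\Lambda_x$, and
$$T_j^{-1}\big(T_{q_j',2r_j}(\Pi)\big)\subset\Lambda_x(\delta_3\Pi)$$
for large $j$. This proves (a).

\emph{Step 4: proof of {\rm(c)}.} If $q_\infty\notin E$, then (c) is void for large $j$. So assume that $q_\infty\in E_0$, and put $h_j=h\circ T_j\circ x_j$.

On $I$, the function $h_j$ is expressed through $F_j$, its conjugate and their derivatives. Hence it extends holomorphically to $\{|\xi_i|<2c_3\}$. In the same way, the branches from Step 3 extend $h_j$ to each of finitely many polydiscs, independent of $j$, which are centered on $\gamma$ and cover it. For large $j$, these expressions use the coefficients of $h$ only in a small fixed ball about $(q_\infty,\bar q_\infty,f(q_\infty),\ov{f(q_\infty)})$. By the last assertion of Lemma \ref{continuation}, the extensions to each polydisc lie in a definable family.

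By the convergence to $\Lambda_x$ in Step 3, there is a fixed real neighborhood $I'$ of $\xi^1$ with $\sup_{I'}|h_j|\leq\|h\|_{q_j',r_j}$ for large $j$. Applying Lemma \ref{Bernstein} successively in the polydiscs, we obtain
$$\|h\|_{q_j,r_j}=\max_I|h_j|\leq C\sup_{I'}|h_j|\leq C\|h\|_{q_j',r_j},$$
with $C$ independent of $j$. Thus (a), (b) and (c) all hold for large $j$, a contradiction.
\end{proof}

We can now complete the proof of Theorem \ref{thm-maintech}. Let $h$ be a jet function, and take a small $\eps$ as in Proposition \ref{step}. The pair $(q_0,r_0)$ is good for some $r_0\leq\eps$. Iterating the proposition, we get good pairs $(q_k,r_k)$ with $r_{k+1}=\min(2r_k,\eps)$. There are $k_0$ and $C_0$ such that, for $k\geq k_0$,
\begin{equation}\label{iteration}
r_k=\eps,\qquad\lambda(s_{q_k})\leq C_0-k\eps^2,\qquad\|h\|_{q_{k+1},\eps}\geq\eps\|h\|_{q_k,\eps}.
\end{equation}
In particular, the closure of $U$ meets $E_0$.

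On the set $I_k=T_{q_k,\eps}(x_{q_k,\eps}(I))$ we have $s=s_{q_k}+O(s_{q_k}^m)$, and hence $\lambda(s)\leq\lambda(s_{q_k})+O(1)$. If $h$ satisfies the hypothesis of (ii), it follows that $\|h\|_{q_k,\eps}=O(e^{-Ck})$ for every $C$. By \eqref{iteration}, this is possible only if $h$ vanishes on $I_k$ for all $k\geq k_0$. The interior of $I_k$ lies in $U$. It lies in any prescribed neighborhood of $E_0$ if $\eps$ is small and $k$ is large. This proves (ii).\qed

\section{Proofs of Theorem \ref{one-side} and of the main theorems}

\begin{proof}[Proof of Theorem $\ref{one-side}$]
Let $U$ and $H$ be given by Theorem \ref{thm-maintech}. We shall show that $\hat f$ converges. Singular differential equations were used for this kind of purpose in \cite{E2} and \cite{JL}.

\emph{Step 1: the formal system.} On $\mathcal C$, the last coordinate of each point of a chain is a holomorphic multiple of $w^1$. We may therefore substitute $\hat f$ for $F$ in $H$ and $\Delta$. This gives series $\hat H$ and $\hat\Delta$ in $w^1$ with coefficients in $\mathcal O(B^4)$. We claim that
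\begin{equation}\label{formal}
\hat H=0,\qquad\hat\Delta\neq0.
\end{equation}
The chain rule expresses $\partial_c^\gamma[H(c;Y_F(c),X_F(c))]$ at $c=c_q$ through a jet of $F$ at $q$ and its conjugate. Inserting the jet of $f$ instead gives a vector $H_\gamma$ of jet functions defined on all of $M$. Its Taylor series along $E$ is $(\partial_c^\gamma\hat H)(c_q)$. Define $\Delta_\gamma$ in the same way.

All $H_\gamma$ vanish on $U$, and hence at a point $p\in\ov U\cap E_0$. So all derivatives of $\hat H$ vanish at $c_p$, and $\hat H=0$. If $\hat\Delta$ were zero, every $\Delta_\gamma$ would be flat along $E$. By Theorem \ref{thm-maintech}(ii), each $\Delta_\gamma$ would vanish on an open subset of $U$, and hence on $U$. This contradicts \eqref{system} and proves \eqref{formal}.

\emph{Step 2: solving the system.} Since $\{\chi^0=\bar z^1\}$ is a set of uniqueness in $B^2$, there is $z^*\in B$ such that $\hat\Delta$ remains nonzero for $z^1=z^*$, $\chi^0=\bar z^*$. Fix these values, and put
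$$w^1=w(s)=s+is\psi(z^*,\bar z^*,s),\qquad t=(z,\chi)=(z^3,\chi^2)\in B^2.$$
Then $\zeta^0=(\bar z^*,\bar w(s))$ and $Z^3=(z,\Theta(t,s))$, where
$$\Theta(z,\chi,s)=Q\big(z,\chi,\bar Q(\chi,z^*,w(s))\big).$$
The jets $Y_{\hat f}$ and $X_{\hat f}$ become series $\hat Y(s)$ and $\hat X(t,s)$. Note that $\hat Y$ consists of $j^{2l}\hat f(z^*,w(s))$ and its conjugate. Write $\hat\Delta=s^d(\delta(t)+O(s))$ with $\delta\not\equiv0$.

We use the device from Tougeron's implicit function theorem. Let $Y_0$ and $X_0$ be the Taylor polynomials of degree $2d$ in $s$ of $\hat Y$ and $\hat X$. Write
$$\hat Y=Y_0+s^{2d}\hat y(s),\qquad\hat X=X_0+s^d\hat x(t,s),$$
so that $\hat y$ and $\hat x$ vanish at $s=0$. At $(Y_0,X_0)$ we have $H=O(s^{2d+1})$ and $\Delta=s^d(\delta+O(s))$. Multiply the equation
$$H(t,s;Y_0+s^{2d}y,X_0+s^dx)=0$$
by $s^{-2d}$ and by the adjugate matrix of $\partial_XH(t,s;Y_0,X_0)$. The result is a holomorphic equation of the form
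$$\delta(t)x+O(|s|+|y|+|x|^2)=0.$$
It has a unique solution $x(t,s,y)$, holomorphic near $\{\delta\neq0\}\times\{(0,0)\}$, with $x(t,0,0)=0$. By uniqueness of formal solutions, $\hat x=x(t,s,\hat y(s))$. The last block of $X$ now gives
\begin{equation}\label{param}
\hat f(z,\Theta(t,s))=\Psi(t,s,\hat y(s)),
\end{equation}
with $\Psi$ holomorphic near the same set.

An identity of the form \eqref{param} in fact holds near every $t^*\in B^2$. To see this, choose a closed disc $\{t^*+\omega t'\colon|\omega|\leq1\}\subset B^2$ on whose boundary $\delta\neq0$. Each coefficient in $s$ of the left side of \eqref{param} is holomorphic on $B^2$, and so has the mean value property. For $t$ near $t^*$ we may therefore replace $\Psi$ by
$$\frac1{2\pi}\int_0^{2\pi}\Psi(t+e^{i\vartheta}t',s,y)\,d\vartheta,$$
which is holomorphic near $(t^*,0,0)$.

\emph{Step 3: a Briot--Bouquet system.} Let $R\subset\bC[[s]]$ be the ring of all series $A(s,\hat y(s))$ with $A\in\bC\{s,y\}$. It is Noetherian. It is closed under conjugation, because conjugation permutes the components of $\hat y$. We claim that, for all $\alpha$ and $k$,
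\begin{equation}\label{inR}
f_{\alpha k}(s):=\frac{w(s)^k}{\alpha!\,k!}\,(\partial_z^\alpha\partial_w^k\hat f)(z^*,w(s))\in R.
\end{equation}

Write $\Theta=w(s)(1+u(z,\chi,s))$. Then $u$ vanishes for $z=z^*$ and for $\chi=0$. Since $m=1$, we have
$$\frac Q\tau\bigg|_{\tau=0}=\frac{1+i\psi(z,\chi,0)}{1-i\psi(z,\chi,0)},$$
and hence $u_{z_1\chi_1}(z^*,0,0)=2i\psi_{z_1\chi_1}(z^*,0,0)\neq0$. Substitute $z=z^*+\omega e$ and $\chi=\chi_1e_1$, with $\omega\in\bC$ near $0$ and $e\in\bC^n$ near $e_1$. Then $u$ is $\omega\chi_1$ times a unit, so $\beta=u/\omega$ can replace $\chi_1$ as a coordinate. The identity \eqref{param} at $t^*=(z^*,0)$ becomes
$$\sum_{\alpha,k}f_{\alpha k}(s)\,e^\alpha\beta^k\omega^{|\alpha|+k}=\tilde\Psi(\omega,e,\beta,s,\hat y(s)),$$
with $\tilde\Psi$ holomorphic. The coefficient of $\beta^k\omega^\nu$ on the left is a polynomial in $e$. All its derivatives at $e_1$ lie in $R$, and hence so do its coefficients. This proves \eqref{inR}.

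Let $\mathcal N\subset R$ be the $\bC\{s\}$-module generated by $1$, the $f_{\alpha k}$ and their conjugates. It is stable under $\mathcal D=s\,d/ds$, because
$$\mathcal Df_{\alpha k}=\frac{sw'(s)}{w(s)}\big(kf_{\alpha k}+(k+1)f_{\alpha,k+1}\big).$$
The components $\hat y_i$ lie in $s^{-2d-2l}\mathcal N$, which is also stable under $\mathcal D$. So all the series $\mathcal D^k\hat y_i$ lie in the Noetherian $R$-module $s^{-2d-2l}R$. Consequently, for each $i$ there are $k_i\geq1$ and convergent series $A_{ik}$ with
$$\mathcal D^{k_i}\hat y_i=\sum_{k<k_i}A_{ik}(s,\hat y)\,\mathcal D^k\hat y_i.$$
(This is a nonlinear form of the lattice criterion for regular singularities; compare \cite{GL}.)

The vector $\mathbf y=(\mathcal D^k\hat y_i)_{k<k_i}$ thus vanishes at $0$ and solves a holomorphic system $s\mathbf y'=\mathbf A(s,\mathbf y)$. It is classical that formal solutions of such systems converge, and we recall why. Subtract from $\mathbf y$ its Taylor polynomial of a large degree $K$, and divide by $s^K$. The resulting series $\mathbf u$ satisfies
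$$(\mathcal D+K-\partial_{\mathbf y}\mathbf A(0,0))\mathbf u=s\,\mathbf B(s,\mathbf u)$$
with $\mathbf B$ convergent. The matrices $(k+K-\partial_{\mathbf y}\mathbf A(0,0))^{-1}$, $k\geq0$, are uniformly bounded, so the method of majorants applies. Hence $\hat y$ converges.

\emph{Step 4: conclusion.} Since $\Theta(z,0,s)=w(s)$, the identity \eqref{param} at the points $t^*=(z,0)$ shows that $\hat f$ converges near every point of $B\times\{0\}$. Let $F$ be its sum. The components of $f-F$ are jet functions which are flat along $E$. By Theorem \ref{thm-maintech}(ii) and (C1), they vanish on $M^+$ near $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main-3}$ and Corollary $\ref{Cor-1}$]
Suppose that (R) holds for both $M^+$ and $M^-$ at some point $p\in E$ of type $2$. The two holomorphic mappings given by Theorem \ref{one-side} have the same Taylor series at $p$, so they coincide. Thus $f$ extends holomorphically near $p$ and, by (C3), near all of $E$.

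If some point of $E$ is not a limit of flexible points of $M\setminus E$, this argument applies at any nearby point of type $2$. This proves the dichotomy. The remaining assertions follow because the flexible points form an open set, and at each such point $q$ the fiber of $\Sigma$ contains a complex curve through $f(q)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main-2}$]
The function $\Jac f=\det(\partial_if_k)$ is smooth and CR. It is nonzero exactly where $f$ has rank $2n+1$. We first show that such a point $q$ is not flexible. Otherwise, take $\Phi$ and $g$ as in Definition \ref{flex}, and let $G$ be holomorphic with the same $1$-jet as $g$ at $q$. The mappings $Z\mapsto\Phi(Z,G(Z)+t)$ are then local biholomorphisms sending $M$ into $M'$, and they depend holomorphically on $t$. Differentiating in $t_1$ gives a nonzero holomorphic vector field tangent to $M'$, which is excluded.

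By the hypothesis, Lemma \ref{curves} and (C1), $\Jac f$ is nonzero on a dense open subset of one side, say $M^+$, near some point of $E$. Let $p$ be a nearby point of type $2$. Then (R) holds for $M^+$ at $p$. By Theorem \ref{one-side}, $f$ agrees on $M^+$ near $p$ with a holomorphic mapping whose Jacobian is not identically zero. Hence $\Jac f$ is not flat at $p$, and so it is nonzero at points of $M^-$ arbitrarily close to $p$. Thus (R) holds for $M^-$ as well, and we conclude as in the preceding proof.
\end{proof}

\begin{Rem}\label{compare}
The hypotheses of \cite[Theorem 1.4]{E2}, read for the germ of $f$ along $E$, imply those of Theorem \ref{Main-2}. A weakly essential hypersurface is finitely nondegenerate at generic points, and hence holomorphically nondegenerate. If $f|_E$ is finite, it is an immersion at some $p\in E$. If $\Jac f$ vanished near $p$, then $f$ would have constant rank $2n$ there and would map a neighborhood of $p$ into $f(E)$. By (C1), this would persist along $E$, contrary to the assumption $f(M)\not\subset f(E)$.
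\end{Rem}

\begin{proof}[Proof of Theorem $\ref{Main-1}$]
Suppose that $f$ does not extend, and fix $p_0\in E$. Work near $p_0$, and write $f=(f^1,f^2)$ in normal coordinates $(z',w')$ for $M'$ at $f(p_0)$. We show that $\{w'=0\}\subset M'$ and $f^2\equiv0$.

If $M'$ is Levi flat, then $M'=\{\im w'=0\}$ and $f^2$ is a real CR function. It is constant on each of the minimal hypersurfaces $M^\pm$, and hence is zero.

Otherwise, choose a point $p\in E$ of type $2$ near $p_0$. By the proof of Theorem \ref{Main-3}, (R) fails at $p$ for one side, say $M^+$. So an open subset of $M^+$ is mapped into the union of the complex curves in $M'$. By Lemma \ref{curves} and (C1), we have $\{w'=0\}\subset M'$ and $f^2=0$ on $M^+$. In particular, $f^2$ is flat at $p$. If (R) fails for $M^-$, the same argument gives $f^2=0$ on $M^-$. If (R) holds for $M^-$, then near $p$ the function $f^2$ agrees on $M^-$ with a holomorphic function. This function is flat at $p$, hence zero, and (C1) again gives $f^2=0$ on $M^-$.
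\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main-4}$]
On $M$ we have $w=s(1+is^{m-1}\psi)$. Hence $w^{1-m}-s^{1-m}$ is real-analytic across $E$, and so is $\vartheta=-C\im w^{1-m}$. Let $g=\exp(-Cw^{1-m})$ on $M^+$, and let $g=0$ elsewhere. Then $g$ is smooth, CR, and $O(\exp(-C|s|^{1-m}))$. Its graph lies in
$$\Sigma=\{(Z,v)\in M\times\bC\colon\im(e^{-i\vartheta(Z)}v)=0\}.$$
This proves (a).

For (b), apply Theorem \ref{thm-maintech}(ii) to the components of $f-F$, on each side of $E$, at a point of type $2$ near $0$. Each component vanishes on a nonempty open subset of $M^+$ and on one of $M^-$. By Lemma \ref{curves} and (C1), it vanishes near $0$.
\end{proof}

\end{document}
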